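\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Main result}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rtil}{\tilde{\mathbb{R}}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Distality of pairs via convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi and Nell proved distality for tame pairs and for the real field with a cyclic multiplicative subgroup, and non-distality for dense pairs, dense groups with the Mann property and dense independent sets. This note gives a simpler proof. The positive half follows from two applications of one lemma about convex sets.
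\end{abstract}

\maketitle

\section{Introduction}

Simon \cite{Simon} introduced \emph{distal} theories to capture those NIP theories that show no stable behavior. Every o-minimal theory is distal, and it is natural to ask which predicates can be added without destroying this property. Let $\mathcal A=(A,<,+,\dots)$ be an o-minimal expansion of an ordered group. The following five kinds of pairs $(\mathcal A,B)$, with $B\subseteq A$, are the standard test cases:
\begin{itemize}
\item[1.] the real field with a cyclic subgroup $B$ of $\R_{>0}$ (\emph{discrete groups}),
\item[2.] an expansion of a real closed field with a proper elementary substructure $B$ that admits a standard part map (\emph{tame pairs}),
\item[3.] $\mathcal A$ with a dense proper elementary substructure $B$ (\emph{dense pairs}),
\item[4.] the real field with a dense subgroup $B$ of $\R_{>0}$ that has the Mann property (\emph{dense groups}),
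\item[5.] $\mathcal A$ with a dense set $B$ that is independent for definable closure (\emph{independent sets}).
\end{itemize}
NIP for such pairs was studied by Berenstein, Dolich and Onshuus \cite{BDO} and by G\"unayd\i n and Hieronymi \cite{GH}, among others. Distality was settled by Hieronymi and Nell \cite{HN}, whose theorem we reprove.

\begin{thmA}
The theory of $(\mathcal A,B)$ is distal in cases 1 and 2, and is not distal in cases 3, 4 and 5.
\end{thmA}

\noindent In cases 1 and 2 the predicate can be replaced by a function $\ff$ for which there is quantifier elimination. The proof in \cite{HN}, modeled on \cite{GH}, rewrites terms along an indiscernible sequence so as to remove the occurrences of $\ff$ one at a time. It then appeals to distality of a reduct. A recent criterion of Okura \cite[Theorem 2.10]{Okura} treats parameters from the image of $\ff$ first and arbitrary parameters second. Its second step again requires that all terms be rewritten along the sequence (``variable separation'').

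We take the parameters in the same order as Okura, but we need no such rewriting. If a point $b$ lies in each member of a $b$-indiscernible sequence of convex sets, then the intersection of two members is contained in every member between them. This inclusion no longer mentions $b$, so $b$ can be traded for the parameters of the two convex sets. This settles both steps, and no theory has to be known to be distal or NIP beforehand. Besides basic o-minimality, we quote only quantifier elimination and one valuation-theoretic fact for each of the two cases. The proof in \cite{HN} rests on these too.

In cases 3--5 we keep the witness of \cite{HN}, a translate of the predicate. Choosing the sequence before the parameter removes the recursive construction used there. The required information on types, which \cite{HN} draws from three separate structure theories, comes here from one short back-and-forth argument. We quote only the smallness of the predicate.

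\subsection*{Definitions and notations}
We work in a monster model $\M$ of the complete theory under discussion. Tuples are finite. Types, indiscernibility, definability and $\dcl$ refer to the full language, unless the language $\cL$ of an o-minimal reduct is indicated. We write $A\langle u\rangle$ for $\dcl_{\cL}(A\cup\{u\})$, and $G^{[n]}$ for the group of $n$-th powers in a multiplicative group $G$.

\begin{defn}
A \emph{test sequence} for a tuple $b$ is an indiscernible sequence of tuples $(a_i)_{i\in\Q}$ such that $(a_i)_{i\neq0}$ is $b$-indiscernible. We call $b$ \emph{harmless} if every test sequence for $b$ is $b$-indiscernible. The theory is \emph{distal} if every tuple is harmless.
\end{defn}

\noindent This is the definition used in \cite{HN}, after the usual reduction by compactness to finitely many parameters and the index set $\Q$. Any open interval around $0$ in $\Q$ serves equally well as index set. Harmlessness of $b$ depends only on $\tp(b)$. We need two standard remarks (compare \cite[Proposition 1.10]{ACGZ} and \cite[Lemma 2.5]{Okura}).
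\begin{itemize}
\item[(H1)] \emph{If $b$ and $b'$ are harmless, so is $bb'$.} Indeed, let $(a_i)$ be a test sequence for $bb'$. It is $b$-indiscernible, so $(a_ib)$ is a test sequence for $b'$, and hence is $b'$-indiscernible.
\item[(H2)] \emph{If $\tp(a_0/b)=\tp(a_1/b)$ for every test sequence for $b$, then $b$ is harmless.} Indeed, let $\bar a$ list finitely many terms of a test sequence, all with nonzero index, and apply the hypothesis to $(\bar aa_i)_{|i|<\varepsilon}$ for small $\varepsilon>0$.
\end{itemize}

\section{The discrete case}

Let $T$ be an o-minimal $\cL$-theory extending the theory of ordered groups. Let $T(\ff)$ be a complete extension of $T$ in the language with an additional unary function symbol $\ff$. The following criterion covers cases 1 and 2.

\begin{thm}\label{criterion}
The theory $T(\ff)$ is distal, provided that:
\begin{itemize}
\item[(i)] it eliminates quantifiers;
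\item[(ii)] every fiber of $\ff$ is a finite union of convex sets;
\item[(iii)] whenever $A=\dcl(a)$ for a tuple $a$, and $u,u'\in\ff(\M)\setminus A$ have the same type over $\emptyset$ and the same cut in $A$, we have $\tp(u/A)=\tp(u'/A)$.
\end{itemize}
\end{thm}

\noindent The proof uses the next lemma twice. The lemma holds in every expansion of a linear order. With $d$ empty and $P=\M$, it is a form of the familiar argument that o-minimal theories are distal.

\begin{lem}\label{convex}
Let $b\in\M$. Suppose that for every tuple $a$ and every $a$-definable set $X\ni b$, there are a harmless tuple $d$ from $\dcl(ab)$, an $ad$-definable convex set $C$ and a $\emptyset$-definable set $P$ such that
\[
b\in P\cap C\subseteq X.
\]
Then $b$ is harmless.
\end{lem}

\begin{proof}
Let $(a_i)$ be a test sequence for $b$, and suppose that $\varphi(b,a_1)$ holds. By (H2), it suffices to prove $\varphi(b,a_0)$. Apply the hypothesis to $X=\varphi(\M,a_1)$, and write $d=h(a_1,b)$ and $C=\theta(\M,a_1,d)$, with $h$ and $\theta$ free of parameters. For $i\neq0$ put $d_i=h(a_i,b)$ and $C_i=\theta(\M,a_i,d_i)$. Since $\tp(a_ib)=\tp(a_1b)$, the tuple $d_i$ is harmless, $C_i$ is convex, and $b\in P\cap C_i\subseteq\varphi(\M,a_i)$.

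The sets $C_i\cap[b,\infty)$ are pairwise comparable under inclusion, so by $b$-indiscernibility they vary monotonically with $i\neq 0$. The same goes for the sets $C_i\cap(-\infty,b]$. For $0<|i|<1$ we therefore have $C_{-1}\cap C_1\subseteq C_i$, and so
\begin{equation}\label{inclusion}
P\cap C_{-1}\cap C_1\subseteq\varphi(\M,a_i).
\end{equation}
This is a first-order property of $a_{-1}a_ia_1$ over $d_{-1}d_1$. Since $d_{-1}d_1$ lies in $\dcl(a_{-1}a_1b)$, the sequence $(a_{-1}a_ia_1)_{|i|<1}$ is a test sequence for $d_{-1}d_1$. This tuple is harmless by (H1), so \eqref{inclusion} also holds for $i=0$. Its left side contains $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
First let $b\in\ff(\M)$, and let $X\ni b$ be $a$-definable. If $b\notin\dcl(a)$, then (iii) and compactness give a $\emptyset$-definable set $P$ and an $a$-definable interval $C$ with $b\in P\cap C\subseteq X$. If $b\in\dcl(a)$, take $P=\M$ and $C=\{b\}$. By Lemma \ref{convex} with $d$ empty, $b$ is harmless. By (H1), so is every tuple from $\ff(\M)$.

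Now let $b\in\M$ be arbitrary, and let $X\ni b$ be $a$-definable. By (i), $X$ is defined by a quantifier-free formula $\varphi(x)$ with parameters $a$. Let $\ff(t_1(x)),\dots,\ff(t_n(x))$ be all the terms in $\varphi$ that begin with $\ff$, nested ones included, and put $d_k=\ff(t_k(b))$. The tuple $d=(d_1,\dots,d_n)$ is harmless and lies in $\dcl(ab)$. In $\varphi$ and in each $t_k$, replace every outermost occurrence of a term $\ff(t_j)$ by $d_j$. This yields an $\cL$-formula $\varphi^*$ and $\cL$-terms $t_k^*$, with parameters $ad$. Put
\[
Y=\{x\in\M : \varphi^*(x)\text{ and }\ff(t_k^*(x))=d_k\text{ for }k=1,\dots,n\}.
\]
Then $b\in Y$. For $x\in Y$ we find, working outward from the innermost terms, that $\ff(t_k(x))=d_k$ for all $k$. Hence $Y\subseteq X$.

By the monotonicity theorem, the preimage of a convex set under $t_k^*$ is a finite union of convex sets. So by (ii) and o-minimality, $Y$ has finitely many convex components. As they are linearly ordered, each of them is $ad$-definable. Lemma \ref{convex}, with $P=\M$ and $C$ the component of $b$, shows that $b$ is harmless. By (H1), $T(\ff)$ is distal.
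\end{proof}

\section{Discrete groups}

As in \cite{HN}, we allow any polynomially bounded o-minimal expansion $\rtil$ of the real field with field of exponents $\Q$. Fix a real number $\alpha>1$. For $x>0$ let $\lambda(x)$ be the element $g\in\alpha^{\Z}$ with $g\leq x<\alpha g$, and for $x\leq0$ let $\lambda(x)=0$. The structures $(\rtil,\alpha^{\Z})$ and $(\rtil,\alpha,\lambda)$ have the same $\emptyset$-definable sets. Let $T$ be the theory of $(\rtil,\alpha)$, extended by definitions so that it eliminates quantifiers and is universally axiomatizable, and let $\cL$ be its language. The theory $T_{\mathrm{disc}}$ of the expansion by $\lambda$ then eliminates quantifiers, by van den Dries \cite{vdD85} and Miller \cite[\S8.6]{Miller}.

Let $v$ be the valuation on $\M\models T_{\mathrm{disc}}$ whose ring is the convex hull of $\Z$. We use the valuation inequality \cite[\S5]{vdD97} for a single generator: if $A$ is an $\cL$-elementary substructure of $\M$ and $u\in\M$, then
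\begin{equation}\label{valineq}
\dim_{\Q}\big(v(A\langle u\rangle^\times)/v(A^\times)\big)\leq1.
\end{equation}
For the real field this is a case of Abhyankar's inequality. The verifications of (iii) in this section and the next are standard steps from the proofs of quantifier elimination.

\begin{thm}
$T_{\mathrm{disc}}$ is distal.
\end{thm}

\begin{proof}
The fibers of $\lambda$ are convex, so only (iii) of Theorem \ref{criterion} needs proof. Take $A,u,u'$ as there. By o-minimality there is an $\cL$-isomorphism $\sigma:A\langle u\rangle\to A\langle u'\rangle$ over $A$ with $\sigma(u)=u'$. By quantifier elimination, it is enough to show that $\lambda(x)\in A\langle u\rangle$ and $\sigma(\lambda(x))=\lambda(\sigma(x))$ for every positive $x\in A\langle u\rangle$.

Let $G$ be the group $\lambda(\M_{>0})$. Its elements of value $0$ are the integer powers of $\alpha$, and $v(\lambda(y))=v(y)$ for $y>0$. As $A$ is closed under $\lambda$, every element of $G$ with value in $v(A^\times)$ therefore lies in $A$. In particular $v(u)\notin v(A^\times)$. By \eqref{valineq} there are integers $n>0$ and $m$ with $nv(x)-mv(u)\in v(A^\times)$. Hence $\lambda(x)^nu^{-m}\in A$. It follows that $\lambda(x)\in A\langle u\rangle$ and
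\[
\sigma(\lambda(x))=\lambda(x)\,(u'/u)^{m/n}.
\]
The cosets of $G^{[n]}$ in $G$ are the $\emptyset$-definable sets $\alpha^kG^{[n]}$ with $0\leq k<n$. Since $\tp(u)=\tp(u')$, we get $u'/u\in G^{[n]}$, and so $\sigma(\lambda(x))\in G$. Applying $\sigma$ to $\lambda(x)\leq x<\alpha\lambda(x)$ now gives $\sigma(\lambda(x))=\lambda(\sigma(x))$.
\end{proof}

\noindent This proves case 1. (For the trivial group, apply Theorem \ref{criterion} to the constant function $1$.)

\section{Tame pairs}

Let $T$ be a complete o-minimal $\cL$-theory extending the theory of real closed fields. Again we extend it by definitions so that it eliminates quantifiers and is universally axiomatizable.

\begin{defn}
A model $\mathcal A$ of $T$ and a proper elementary substructure $B$ form a \emph{tame pair} if for each $x$ in the convex hull of $B$ there is $\st(x)\in B$ with $|x-\st(x)|<\varepsilon$ for all $\varepsilon\in B_{>0}$. For all other $x$ we put $\st(x)=0$.
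\end{defn}

\noindent The structures $(\mathcal A,B)$ and $(\mathcal A,\st)$ have the same $\emptyset$-definable sets. Van den Dries and Lewenberg \cite[Theorem 5.9 and Corollary 5.10]{vdDL} proved that the theory $T_t$ of the structures $(\mathcal A,\st)$ is complete and eliminates quantifiers.

In $\M\models T_t$, the convex hull of $\st(\M)$ is a $T$-convex valuation ring, and $\st$ identifies its residue field with the model $\st(\M)$ of $T$. By \cite[Lemma 5.3]{vdDL}, if one adjoins to a model of $T$ an element of the valuation ring with a new residue, then that residue generates the new residue field over the old one, as a model of $T$. Thus for every $\cL(\st)$-substructure $A$ of $\M$ and every $u\in\st(\M)\setminus A$,
\begin{equation}\label{residue}
\st(A\langle u\rangle)=\st(A)\langle u\rangle.
\end{equation}

\begin{thm}
$T_t$ is distal.
\end{thm}

\begin{proof}
Each fiber of $\st$ is a union of at most three convex sets, so again only (iii) needs proof. Given $A,u,u'$, let $\sigma:A\langle u\rangle\to A\langle u'\rangle$ be the $\cL$-isomorphism over $A$ with $\sigma(u)=u'$. It maps $k=\st(A)\langle u\rangle$ onto $k'=\st(A)\langle u'\rangle$. By \eqref{residue}, $A\langle u\rangle$ is closed under $\st$. Moreover, for $x\in A\langle u\rangle$, the element $\st(x)$ is the unique $y\in k$ with $|x-y|<\varepsilon$ for all $\varepsilon\in k_{>0}$, or is $0$ if there is no such $y$. The same holds for $A\langle u'\rangle$ and $k'$. So $\sigma$ commutes with $\st$, and quantifier elimination gives $\tp(u/A)=\tp(u'/A)$.
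\end{proof}

\noindent This proves case 2.

\section{The dense case}

Let $T$ be an o-minimal $\cL$-theory extending the theory of ordered groups, and let $T_U$ be a complete extension by a unary predicate. We write $U$ for the set that the predicate defines in $\M$, and assume it is infinite. Independence refers to the pregeometry $\dcl_{\cL}$.

The set $U$ is \emph{small} if no set $g(U^m)$, with $g$ an $\cL$-definable function with parameters, contains an open interval. A finite union of such sets is again of this form, since an extra variable can select the function. So by saturation, $U$ is small if and only if $\dcl_{\cL}(Ua)$ contains no open interval, for every tuple $a$.

\begin{thm}\label{nondistal}
The theory $T_U$ is not distal, provided that:
\begin{enumerate}
\item $U$ is small and unbounded above;
\item any two tuples that are each independent over $U$ and have the same $\cL$-type have the same type.
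\end{enumerate}
\end{thm}

\begin{proof}
By smallness, there is an infinite sequence of elements that is independent over $U$. Independence over $U$ is expressed by a set of formulas, so by Ramsey's theorem and compactness there is an indiscernible such sequence $(a_i)_{i\in\Q}$. Choose $b\in a_0+U$ greater than every element of $\dcl_{\cL}(\{a_i:i\in\Q\})$.

Let $i_1<\dots<i_n$ be nonzero. By o-minimality, the $\cL$-type of $(a_{i_1},\dots,a_{i_n},b)$ depends only on $n$. This tuple is independent over $U$, because $b$ and $a_0$ are $\cL$-interdefinable over $U$. By (2), $(a_i)$ is a test sequence for $b$. But $b-a_0\in U$, whereas $b-a_1\notin U$.
\end{proof}

\noindent Condition (2) will come from the following lemma. Its proof is a stripped-down common form of the back-and-forth arguments of van den Dries \cite{vdD98}, van den Dries and G\"unayd\i n \cite{vdDG}, and Dolich, Miller and Steinhorn \cite{DMS}.

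\begin{lem}\label{bf}
Let $D$ be $\M$ or $\M_{>0}$, and suppose that $U$ is a small subset of $D$. Let $\sim$ be an equivalence relation on $U$, extended coordinatewise to tuples, such that:
\begin{itemize}
\item[(a)] every class is dense in $D$;
\item[(b)] if tuples $u\sim u'$ have the same $\cL$-type, and $g$ is a function $\cL$-definable over $\emptyset$ with $g(u)\in U$, then $g(u')\in U$.
\end{itemize}
Then the conditions of Theorem \ref{nondistal} hold.
\end{lem}

\begin{proof}
Condition (1) is clear. Consider all $\cL$-elementary bijections
\[
\sigma:\dcl_{\cL}(au)\to\dcl_{\cL}(a'u'),\qquad \sigma(a)=a',\quad\sigma(u)=u',
\]
where each of the tuples $a,a'$ is independent over $U$, and $u\sim u'$ are tuples from $U$. This family is closed under inverses. By exchange, $U\cap\dcl_{\cL}(au)\subseteq\dcl_{\cL}(u)$, so by (b) its members preserve $U$.

We extend a given $\sigma$, within the family, to an element $x$ outside its domain. By o-minimality and saturation, there is an open interval $J$ such that $\sigma\cup\{(x,x')\}$ is $\cL$-elementary for all $x'\in J$.
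\begin{itemize}
\item If $x\in U$, then $J\subseteq D$. By (a), choose $x'\in J$ with $x'\sim x$, and append $x,x'$ to $u,u'$.
\item If $x\in\dcl_{\cL}(Ua)$, apply the first case finitely many times.
\item Otherwise, choose $x'\in J\setminus\dcl_{\cL}(Ua')$ by smallness, and append $x,x'$ to $a,a'$.
\end{itemize}
So the family is a back-and-forth system, and its members are elementary in the full language. Taking $u$ and $u'$ empty gives (2).
\end{proof}

\subsection*{Dense pairs}
In case 3, $U$ is small by \cite[Lemma 4.1]{vdD98}. (That paper names a positive element. Naming one from $B$ does not affect smallness.) Take $D=\M$, and let $\sim$ have a single class. Then (a) is density, and (b) holds because $U$ is $\dcl_{\cL}$-closed. So the theory is not distal.

\subsection*{Dense groups}
Let $\Gamma$ be a dense subgroup of $\R_{>0}$ with the \emph{Mann property}. This means that each equation $q_1x_1+\dots+q_nx_n=1$ with $q_j\in\Q^\times$ has only finitely many solutions in $\Gamma$ that are \emph{nondegenerate}, in the sense that no nonempty subsum vanishes. Naming constants preserves distality, so we may let $\cL$ be the language of ordered rings with names for the elements of $\Gamma$. Then every nondegenerate solution in $U$ already lies in $\Gamma$. The set $U$ is small; see \cite{vdDG} and \cite[Proposition 3.5]{GHell}.

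Put $D=\M_{>0}$ and $H=\bigcap_{n\geq1}U^{[n]}$. The group $H$ is closed under positive $n$-th roots. It is dense in $D$ by saturation, because each $U^{[n]}$ is. So (a) holds when $\sim$ is congruence modulo $H$.

For (b) we use an argument from \cite[\S5]{vdDG}. Let $w=g(u)\in U$. After passing to subtuples, we may assume that $u$ is algebraically independent over $\Q(\Gamma)$. Some nonzero polynomial over the subring $\Q[\Gamma]$ of $\R$ vanishes at $(u,w)$. Expand its coefficients in a $\Q$-basis of $\Q[\Gamma]$ contained in $\Gamma$, and take a minimal nonempty vanishing subsum of the resulting relation. By linear independence of the basis, this subsum involves two different monomials in $u,w$. Dividing by one of its terms gives a nondegenerate solution of an equation as above, so the quotient of the two monomials lies in $\Gamma$. Thus
\[
w^n=\gamma\,u_1^{k_1}\cdots u_m^{k_m}
\]
with $\gamma\in\Gamma$ and integer exponents not all zero. Independence of $u$ forces $n\neq0$. Now $w'=g(u')$ is positive and satisfies the same equation with $u'$ in place of $u$. Hence $(w'/w)^n\in H$, and so $w'\in wH\subseteq U$. This proves (b), and the theory in case 4 is not distal.

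\subsection*{Independent sets}
In case 5, $U$ is small by \cite[2.1]{DMS}. (If a positive constant is needed for this, name a positive element of $B$ and delete it from $B$; this leaves $\dcl_{\cL}(Ua)$ unchanged.) Take $D=\M$, and let $\sim$ have a single class, so that (a) holds. If $g(u)\in U$, then independence of $U$ forces $g(u)$ to be a coordinate $u_k$ of $u$, and so $g(u')=u'_k\in U$. Thus (b) holds and the theory is not distal. This completes the proof of the main result.

\end{document}
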